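\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{te}{Theorem}[section]
\newtheorem{pr}[te]{Proposition}
\newtheorem{lem}[te]{Lemma}
\newtheorem{co}[te]{Corollary}
\theoremstyle{remark}
\newtheorem{re}[te]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\os}{\mathcal{O}}
\newcommand{\op}{\mathcal{O}_{\mathbb{P}^3}}
\newcommand{\e}{\mathcal{E}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\gk}{\mathbf{k}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}

\title[Rank $2$ aCM bundles on double solids]{A short construction of rank $2$ aCM and Ulrich bundles on quartic, sextic and octic double solids}
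\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Vacca's theorem that a general double covering of $\p^3$ with branch surface of degree $4$, $6$ or $8$ carries rank $2$ aCM and Ulrich bundles of every admissible splitting type, and that the stable ones lie on generically smooth moduli components of the expected dimension. Each bundle is the image of an alternating $4\times4$ matrix, and its obstruction space is a graded piece of the quotient by the entries of that matrix. We show by hand that this piece vanishes, with one argument for all splitting types and all characteristics other than $2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth variety with a finite surjective morphism $f:X\to\p^n$, and put $\os_X(1):=f^*\os_{\p^n}(1)$. A vector bundle $\e$ on $X$ is \emph{arithmetically Cohen--Macaulay} (aCM) if $H^i(\e(j))=0$ for $0<i<n$ and all $j\in\Z$. By Horrocks' theorem \cite{Hor}, this says that $f_*\e$ is a sum of line bundles. If $f_*\e$ is trivial, then $\e$ is \emph{Ulrich}. Eisenbud and Schreyer \cite{ES} asked when Ulrich sheaves exist and how small their rank can be.

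Ulrich bundles were constructed on double coverings of $\p^n$ in \cite{MNP} and on cyclic ones in \cite{PP}. On a general double plane they exist in rank $2$, see \cite{ST}. In dimension $3$, Vacca showed that on a smooth double covering with Picard group generated by $\os_X(1)$ and branch surface of degree $2m$, the splitting types of the indecomposable rank $2$ aCM bundles are indexed, up to twist, by two integers $1\le\alpha,\beta\le m$ \cite[Thm.~1.2]{Vac}. His main existence theorem \cite[Thm.~1.3]{Vac}, which extends the Ulrich case treated in \cite{Vac0}, says that all these types occur on the general Fano or Calabi--Yau double solid. Our purpose is to give a simpler proof of that theorem, which we state as follows.

\begin{te}[Vacca]\label{main}
Let $\gk$ be an infinite field with $\operatorname{char}(\gk)\ne2$, and let $f:X\to\p^3$ be a double covering branched along a general surface of degree $2m\in\{4,6,8\}$. After a finite separable extension of $\gk$, for all $1\le\alpha,\beta\le m$ there is a rank $2$ bundle $\e$ on $X$ with the following properties.
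\begin{enumerate}
\item $\e$ is indecomposable and aCM, with
\[f_*\e\cong\op\oplus\op(\alpha-m)\oplus\op(\beta-m)\oplus\op(\alpha+\beta-2m).\]
In particular, it is Ulrich exactly when $\alpha=\beta=m$.
\item A section of $\e$ vanishes on a curve which $f$ maps isomorphically onto a complete intersection of type $(\alpha,\beta)$.
\item $\Ext^2(\e,\e)=0$.
\item $\e$ is slope-stable if and only if $\alpha+\beta>m$. Whenever $\e$ is stable, its moduli space is smooth of the expected dimension at $[\e]$. So $[\e]$ lies on a unique component, which is generically smooth of that dimension.
\end{enumerate}
\end{te}

The dimensions are listed in Corollary~\ref{dim}. The field extension is trivial if $\gk$ is algebraically closed. It is not mentioned in \cite[Thm.~1.3]{Vac}, but Remark~\ref{real} shows that it cannot be avoided in general.

The proof in \cite{Vac} begins by writing the equation of the branch surface as $b=p_1q_1+p_2q_2+h^2$. Differentiating this expression reduces the problem to finding five forms of the given degrees whose ideal $I$ contains all forms of degree $2m$, and this is checked with \textit{Macaulay2} for each triple $(\alpha,\beta,m)$. The decomposition of $b$ gives a curve in $X$, the Hartshorne--Serre correspondence gives a sheaf, and a cohomology computation shows that the sheaf is aCM. Finally, the cohomology of the normal bundle of the curve is computed and compared with $\Ext^i(\e,\e)$, separately in the Fano and Calabi--Yau cases.

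We keep Vacca's decomposition of $b$ and his use of the differential (see also \cite{CCG} for hypersurfaces), and replace the other steps by three short arguments. No result of \cite{Vac} is used.

First, we define $\e$ as the image of an alternating matrix with Pfaffian $t^2-b$. The coefficient of $t$ in this matrix is invertible, and this determines $f_*\e$ at once. The link between Pfaffians and rank $2$ aCM bundles is due to Beauville \cite{Bea}, and a matrix of this shape appears, for the Ulrich case, in \cite[\S4.3]{Vac}.

Second, we prove that $\Ext^2(\e,\e(j))\cong(\gk[x,y,z,w]/I)_{2m+j}$ for all $j$. The method, a filtration of a second exterior power, is that of Mohan Kumar, Rao and Ravindra \cite[Lem.~2.1, Cor.~2.3]{MRR}. They use it to show that the analogous module on a hypersurface is cyclic, and then obtain its vanishing in degree $0$ from a deformation argument in characteristic zero. Here the relations of the module can be read off from the matrix.

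Third, we construct the five forms by hand (Lemma~\ref{forms}). This is the main new step. In characteristic zero their existence also follows from Stanley's strong Lefschetz theorem for monomial complete intersections \cite{Sta}, but that theorem fails in small characteristic. We use Fibonacci polynomials to reduce the question to divisibility of monomials in two variables, where the bound $m\le4$ becomes visible. Cutting a tensor product of Artinian algebras into products of Jordan strings is a familiar device, see \cite[\S3.2]{IMM}. For Jordan strings and Lefschetz properties of complete intersections in two variables, see \cite{AIK,Coo}.

\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{s2} collects standard facts on double solids. In Section~\ref{s3} we construct the bundles and compute their obstruction spaces. In Section~\ref{s4} we find the five forms and prove Theorem~\ref{main}.

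\medskip
\noindent\textbf{Notation.}
Throughout, $\gk$ is infinite and $\operatorname{char}(\gk)\neq2$. We set $R:=\gk[x,y,z,w]$, write $M_d$ for the degree $d$ part of a graded module $M$, and regard $R_d$ also as an affine space. \emph{General} means belonging to a non-empty Zariski open subset. Common zeros, stability and indecomposability are understood over $\overline{\gk}$. We put $\ext^i:=\dim\Ext^i$. The \emph{expected dimension} of the moduli space at a stable bundle $\e$ is $\ext^1(\e,\e)-\ext^2(\e,\e)$.

\section{Double coverings of $\p^3$}\label{s2}

Let $b\in R_{2m}$ define a smooth surface, and let $S:=R[t]/(t^2-b)$ with $\deg t=m$. The associated double covering is $f:X=\operatorname{Proj}S\to\p^3$. The threefold $X$ is smooth, $f$ is finite and flat, and
\[f_*\os_X=\op\oplus t\cdot\op(-m),\qquad \omega_X\cong\os_X(m-4).\]
The first formula gives
\begin{equation}\label{coh}
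H^0(\os_X(j))=S_j,\qquad H^1(\os_X(j))=H^2(\os_X(j))=0\qquad\text{for all }j\in\Z.
\end{equation}
The following well-known fact will give indecomposability and stability.

\begin{lem}\label{pic}
The group $\Pic(X_{\overline{\gk}})$ is generated by $\os_X(1)$.
\end{lem}
\begin{proof}
Assume $\gk=\overline{\gk}$. By Grothendieck's theorem \cite[XI, Cor.~3.14]{SGA2}, a noetherian local complete intersection ring which is factorial in codimension $\le3$ is factorial. This applies to the vertex of $\operatorname{Spec}S$, an isolated hypersurface singularity of dimension $4$. By the graded Nakayama lemma, each homogeneous height one prime of $S$ is then generated by one homogeneous element. So each prime divisor of $X$ belongs to some $|\os_X(j)|$.
\end{proof}

\section{Rank $2$ aCM bundles from alternating matrices}\label{s3}

In this section we attach a bundle to a decomposition of $b$. Here $m$ is arbitrary. Fix $1\le\alpha,\beta\le m$ and suppose that
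\begin{equation}\label{dec}
b=p_1q_1+p_2q_2+h^2,
\end{equation}
where $p_1,q_1,p_2,q_2,h\in R$ are forms of degrees $\alpha,2m-\alpha,\beta,2m-\beta,m$, and the first four have no common zero in $\p^3$. Let $I\subset R$ be the ideal of the five forms.

\subsection{The construction}
Put $\gamma:=\alpha+\beta-m$ and
\[(a_1,a_2,a_3,a_4):=(0,\ \beta-m,\ \alpha-m,\ \alpha+\beta-2m),\qquad \f:=\bigoplus_{i=1}^4\op(a_i),\qquad \cv:=f^*\f.\]
The $(i,j)$ entry of the matrix
\[A:=\begin{pmatrix}
0&p_1&p_2&t-h\\
-p_1&0&t+h&q_2\\
-p_2&-t-h&0&-q_1\\
-t+h&-q_2&q_1&0
\end{pmatrix}\]
has degree $\gamma-a_i-a_j$. Thus $A$ defines an alternating form $\wedge^2\cv\to\os_X(\gamma)$, and hence a morphism $\cv\to\cv^\vee(\gamma)$. We call $\e$ the image and $\ck$ the kernel of this morphism, so that
\begin{equation}\label{taut}
0\to\ck\to\cv\to\e\to0
\end{equation}
is exact.

\begin{pr}\label{bundle}
The sheaves $\e$ and $\ck$ are locally free of rank $2$, and $A$ induces an isomorphism $\wedge^2\e\cong\os_X(\gamma)$. We have $f_*\e\cong\f$, so $\e$ is aCM. Moreover, $\e$ has a section whose zero scheme is mapped isomorphically by $f$ onto the complete intersection $\{p_1=p_2=0\}$.
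\end{pr}
\begin{proof}
The Pfaffian of $A$ is $-p_1q_1-p_2q_2+(t-h)(t+h)=t^2-b$, which is zero on $X$. The entries of $A$ have no common zero, so $A$ has rank exactly $2$ at every point. Therefore $\ck\subset\cv$ and $\e\subset\cv^\vee(\gamma)$ are subbundles of rank $2$. The form induced on $\e=\cv/\ck$ is everywhere non-degenerate, that is, it is an isomorphism $\wedge^2\e\to\os_X(\gamma)$.

Consider the composition
\[\f\hookrightarrow f_*\cv\to f_*\e\hookrightarrow f_*\cv^\vee(\gamma)=\f^\vee(\gamma)\oplus t\cdot\f^\vee(\gamma-m)\to\f^\vee(\gamma-m),\]
where the last arrow takes the coefficient of $t$. Its matrix is the coefficient of $t$ in $A$, which is antidiagonal with entries $\pm1$. So the composition is an isomorphism, and $\f$ is a direct summand of $f_*\e$. Both are locally free of rank $4$, hence $f_*\e\cong\f$.

Finally, the summand $\os_X(a_1)=\os_X$ of $\cv$ gives a section of $\e$. Since $\e$ is a subbundle of $\cv^\vee(\gamma)$, its zero scheme is cut out by the first row of $A$. By \eqref{dec} we have $S/(p_1,p_2,t-h)=R/(p_1,p_2)$. This defines a complete intersection because $p_1,q_1,p_2,q_2$ is a regular sequence.
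\end{proof}

\subsection{The obstruction space}

\begin{pr}\label{ext}
For every $j\in\Z$ we have $\Ext^2(\e,\e(j))\cong(R/I)_{2m+j}$.
\end{pr}
\begin{proof}
Since $\det\cv=\os_X(2\gamma-2m)$, we have $\wedge^2\ck\cong\os_X(\gamma-2m)$ and so $\ck^\vee\cong\ck(2m-\gamma)$. Set $l:=2m-\gamma+j$. As $\e$ is aCM, $\Ext^i(\cv,\e(j))=0$ for $i=1,2$, and \eqref{taut} gives
\[\Ext^2(\e,\e(j))\cong\Ext^1(\ck,\e(j))\cong H^1(\ck\otimes\e(l)).\]
The filtration of $\wedge^2\cv$ induced by \eqref{taut} consists of two exact sequences
\[0\to\wedge^2\ck\to\g\to\ck\otimes\e\to0,\qquad 0\to\g\to\wedge^2\cv\xrightarrow{\ A\ }\os_X(\gamma)\to0.\]
By \eqref{coh}, all twists of $\wedge^2\ck$ and $\wedge^2\cv$ have $H^1=H^2=0$. Hence
\[H^1(\ck\otimes\e(l))\cong H^1(\g(l))\cong\coker\Big(H^0\big((\wedge^2\cv)(l)\big)\xrightarrow{\ A\ }S_{2m+j}\Big).\]
This cokernel is the degree $2m+j$ part of $S/(t-h,t+h,p_1,q_1,p_2,q_2)$. Since $2$ is invertible and $b\in I$, the latter ring is $R/I$.
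\end{proof}

\section{Existence on quartic, sextic and octic double solids}\label{s4}

Call a quintuple of forms $(p_1,q_1,p_2,q_2,h)$ of degrees $\alpha,2m-\alpha,\beta,2m-\beta,m$ \textbf{good} if the first four have no common zero in $\p^3$ and the ideal $I$ of all five contains $R_{2m}$. Both conditions are open. We show that good quintuples exist, and then deduce the theorem.

\subsection{Five forms}

\begin{lem}\label{forms}
If $1\le\alpha,\beta\le m\le4$, there is a good quintuple.
\end{lem}
\begin{proof}
\textbf{Step 1: The first four forms.}
Define the homogeneous Fibonacci polynomials $u_i(x,y)$ by
\[u_0=1,\qquad u_1=y,\qquad u_{i+2}=yu_{i+1}+x^2u_i.\]
Each $u_i$ is a form of degree $i$ in which $y^i$ has coefficient $1$. Take
\begin{align*}
p_1&:=u_\alpha(x,y),& q_1&:=x^{2m+1-2\alpha}\,u_{\alpha-1}(x,y),\\
p_2&:=u_\beta(z,w),& q_2&:=z^{2m+1-2\beta}\,u_{\beta-1}(z,w).
\end{align*}
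We claim that $x^{2m-1-2i}u_i\in(p_1,q_1)$ for $0\le i<\alpha$. For $i=\alpha-1$ this element is $q_1$. For smaller $i$ the claim follows by descending induction, using $u_\alpha=p_1$ and
\[x^{2m-1-2i}u_i=x^{2m-3-2i}(u_{i+2}-yu_{i+1}).\]
In the same way, $z^{2m-1-2j}u_j(z,w)\in(p_2,q_2)$ for $0\le j<\beta$.

Let $C:=R/(p_1,q_1,p_2,q_2)$ and $T:=\gk[x,z]$. Since the $u_i$ are monic in their second variable, $C$ is generated as a $T$-module by the classes
\[e_{ij}:=u_i(x,y)\,u_j(z,w),\qquad 0\le i<\alpha,\quad 0\le j<\beta.\]
The class $e_{ij}$ has degree $i+j$ and is killed by $x^{2m-1-2i}$ and by $z^{2m-1-2j}$. In particular $C$ is finite-dimensional, so the four forms have no common zero.

\smallskip
\noindent\textbf{Step 2: The fifth form.}
It suffices to find $h\in T_m$ such that the multiplication map
\begin{equation}\label{mult}
h:(Te_{ij})_m\to(Te_{ij})_{2m}
\end{equation}
is surjective for all $i,j$, since then $hC_m=C_{2m}$. Each of these finitely many conditions is open in the affine space $T_m$, and $\gk$ is infinite. So we may treat one pair $(i,j)$ at a time.

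The target of \eqref{mult} is spanned by the elements $x^rz^se_{ij}$ with
\[r+s=2m-i-j,\qquad 0\le r\le 2m-2-2i,\qquad 0\le s\le 2m-2-2j.\]
These conditions force $r\ge2+j-i$ and $s\ge2+i-j$. Hence all the monomials $x^rz^s$ that occur are divisible by
\[x^{\max(0,\,2+j-i)}\,z^{\max(0,\,2+i-j)},\]
whose degree is at least $4$. As $m\le4$, this monomial has a divisor $h$ of degree $m$, and for such an $h$ the map \eqref{mult} is surjective.
\end{proof}

\subsection{The bundles and their moduli spaces}

We use the standard smoothness criterion for moduli of sheaves. If $\e$ is a Gieseker-stable sheaf on a smooth projective variety and $\Ext^2(\e,\e)=0$, then the moduli space is smooth at $[\e]$, with tangent space $\Ext^1(\e,\e)$. See \cite[Cor.~4.5.2]{HL}, or \cite[\S6]{Mar} for arbitrary characteristic.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $W_{\alpha,\beta}\subset R_\alpha\times R_{2m-\alpha}\times R_\beta\times R_{2m-\beta}\times R_m$ be the open subscheme of good quintuples, which is non-empty by Lemma~\ref{forms}. Consider
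\[\phi:W_{\alpha,\beta}\to R_{2m},\qquad(p_1,q_1,p_2,q_2,h)\mapsto p_1q_1+p_2q_2+h^2.\]
At any point, the image of the differential of $\phi$ is the degree $2m$ part of the ideal $(q_1,p_1,q_2,p_2,2h)=I$, which is all of $R_{2m}$. Thus $\phi$ is smooth, and its image is open. Let $U$ be the intersection of these images, for all $\alpha,\beta$, with the open set of equations of smooth surfaces. It is non-empty and open.

Take $b\in U(\gk)$. For each $\alpha,\beta$ the fibre $\phi^{-1}(b)$ is smooth and non-empty, so it has a point over a finite separable extension of $\gk$. Let $\e$ be the bundle attached to this point in Section~\ref{s3}. Proposition~\ref{bundle} gives (2) and all of (1) except indecomposability. Proposition~\ref{ext} with $j=0$ gives (3).

With $j=-2m$, the same proposition gives $\Ext^2(\e,\e(-2m))\neq0$. This group would vanish if $\e$ were a sum of line bundles, by Lemma~\ref{pic} and \eqref{coh}. So $\e$ is indecomposable.

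By Lemma~\ref{pic}, the double dual of a rank $1$ subsheaf of $\e$ is some $\os_X(j)\subset\e$. Since $f_*\e\cong\f$, the largest $j$ with $H^0(\e(-j))\ne0$ is $0$. Hence $\e$ is slope-stable if and only if $\gamma=\alpha+\beta-m>0$. The rest of (4) follows from (3) and the smoothness criterion.
\end{proof}

Proposition~\ref{ext} also gives the numerical values of the dimensions.

\begin{co}\label{dim}
Suppose $\alpha+\beta>m$ and, by symmetry, $\alpha\le\beta$. The component in Theorem~\ref{main} has the following dimension.
\[\begin{array}{c|cc|cccc|c}
m&2&2&3&3&3&3&4\\ \hline
(\alpha,\beta)&(1,2)&(2,2)&(1,3)&(2,2)&(2,3)&(3,3)&\text{any}\\ \hline
\text{dimension}&3&5&2&4&5&6&0
\end{array}\]
For $m=4$ the bundle $\e$ is spherical.
\end{co}
\begin{proof}
By Serre duality and Proposition~\ref{ext},
\[\ext^1(\e,\e)=\ext^2(\e,\e(m-4))=\dim(R/I)_{3m-4}.\]
The complete intersection $C:=R/(p_1,q_1,p_2,q_2)$ is Gorenstein with socle in degree $4m-4$. The map $h:C_m\to C_{2m}$ is surjective, so its dual $h:C_{2m-4}\to C_{3m-4}$ is injective. Hence $\ext^1(\e,\e)=\dim C_m-\dim C_{2m-4}$. The table now follows from the Hilbert series of $C$, which is
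\[\frac{(1-s^\alpha)(1-s^{2m-\alpha})(1-s^\beta)(1-s^{2m-\beta})}{(1-s)^4}.\]
For $m=4$ we have $\omega_X\cong\os_X$, and $\e$ is simple because it is stable. So $\ext^i(\e,\e)=1,0,0,1$ for $i=0,1,2,3$.
\end{proof}

\begin{re}\label{real}
For fixed $\alpha,\beta$, no field extension is needed when $b$ lies in the Zariski dense set $\phi(W_{\alpha,\beta}(\gk))$. This cannot always be improved to an open set. Take $\gk=\mathbb{R}$ and $\alpha\beta$ odd. Every non-empty Zariski open subset of $U$ contains a negative definite form $b$. For such $b$ we have $X(\mathbb{R})=\emptyset$, so every zero-cycle on $X$ has even degree. A rank $2$ bundle on $X$ satisfying (1) would have the same Hilbert polynomial as the bundle we constructed on $X_{\mathbb{C}}$. By Lemma~\ref{pic}, Riemann--Roch and (2), its second Chern class would then have degree $\alpha\beta$ with respect to $\os_X(1)$, which is impossible.
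\end{re}

\end{document}
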